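\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\mb}{\mathbf}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Action operads, the plus construction, and higher braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kan--Thurston theorem for operads: every reduced operad of connected spaces with an associative multiplication is a plus construction of the classifying operad of an action operad. As an example we construct, for each $d$, an action operad whose contractible operads detect $d$-fold loop spaces, answering a question of Batanin. Its groups are discrete, have finite classifying spaces, and have the homology of the configuration spaces of $\RR^d$.
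\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Three families of groups have a place in the theory of iterated loop spaces. The trivial groups govern monoidal categories and loop spaces, the braid groups govern braided monoidal categories and double loop spaces \cite{fie,js}, and the symmetric groups govern symmetric monoidal categories and infinite loop spaces \cite{be,may}. In each case the loop spaces are the grouplike algebras over any operad of contractible spaces on which the groups act freely. The list has a gap, since it says nothing about $d$-fold loop spaces for $2<d<\infty$.

Batanin asks in the introduction to \cite{bat} whether some family of groups fills this gap. There are good reasons to expect that none does. Three compatible tensor products with invertible interchange maps already force a symmetry \cite{js}, and the configuration spaces of $\RR^d$ stop being aspherical at $d=3$. The existing models therefore give up groups: iterated monoidal categories have noninvertible interchange maps \cite{bfsv}, and Batanin replaces the braid groups by certain categories. Meanwhile the families of groups which can act on operads have been axiomatized, as group operads by Zhang \cite{zhang} and as action operads by Corner and Gurski \cite{cg}. Gurski \cite{gurski} studied the kind of monoidal category which the Borel construction attaches to an action operad, and characterized the resulting 2-monads. It is natural to ask which kinds of loop space these monoidal structures can describe.

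We show that they describe every kind given by a reduced operad $P$ of connected spaces with an associative multiplication. Here reduced means that $P(0)$ and $P(1)$ are points. For each such $P$ there is an action operad $\mb{\Lambda}$ whose classifying operad maps to $P$, up to weak equivalence, by a map which is acyclic in every arity (Theorem \ref{thm:main}). In other words, $P$ is a plus construction of that classifying operad. Grouplike algebras cannot distinguish the two operads, so contractible $\mb{\Lambda}$-operads detect exactly the grouplike $P$-algebras. In particular, Batanin's question has a positive answer. There are action operads
\[
\mb{Br}=\mb{Br}_2\subseteq \mb{Br}_3\subseteq \mb{Br}_4\subseteq\cdots
\]
such that $\mb{Br}_d$ detects $d$-fold loop spaces, each group $\Br_d(n)$ has a finite classifying space, and $\ZZ\times B\Br_d(\infty)^+\simeq\Omega^dS^d$ (Theorem \ref{thm:braids}). The higher homotopy groups of configuration spaces are an obstruction only before group completion.

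For a single space, the corresponding result is the theorem of Kan and Thurston \cite{kt}, with finite versions in \cite{bdh,maunder,leary}. It cannot simply be applied in each arity, because the known constructions are not compatible with products. We work instead by induction on arity. The main difficulty is that a new operation of arity $k$ creates new composites in all higher arities, and these must not create higher homotopy groups. Proposition \ref{prop:key} shows that they do not. Its proof uses the deletion of inputs to split the maps along which the composites are attached.

Section 1 recalls action operads and their relation to operads of aspherical spaces. Section 2 proves the relative Kan--Thurston theorem for spaces in the form that we need, following \cite{bdh,maunder}. Section 3 contains the key proposition and the induction on arity, which is organized by Fresse's matching objects \cite{fresse}. Section 4 draws the consequences for action operads and their algebras, and determines what happens when $P(1)$ is a nontrivial group. The higher braid groups are constructed in Section 5.

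\section{Action operads and aspherical operads}

An action operad plays the same role for an operad of aspherical spaces that a group plays for a single aspherical space. This point of view is due to Zhang \cite{zhang}, and the purpose of this section is to set it up in a functorial form.

\begin{nota}
A \emph{space} is a simplicial set, and it is \emph{finite} if it has finitely many nondegenerate simplices. It is \emph{aspherical} if $\pi_i$ vanishes at every vertex for $i\geq 2$; we allow it to be empty or disconnected. We write $N$ for the nerve, $\Pi$ for the fundamental groupoid, and $BG$ for the classifying space of a group or simplicial monoid $G$.

Unless otherwise stated, an operad is a symmetric operad in spaces. Properties of spaces and of maps are applied to operads one arity at a time. An operad $P$ is \emph{$\Sigma$-free} if each $\Sigma_n$ acts freely on $P(n)$, and \emph{reduced} if $P(0)$ and $P(1)$ are points. The operad for monoids is $\As$, so that $\As(n)=\Sigma_n$.
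\end{nota}

\begin{Defi}
An \emph{action operad} $\mb{\Lambda}$ is a nonsymmetric operad of sets $\Lambda$, with a group structure on each $\Lambda(n)$ and an operad map $\pi\colon\Lambda\to\Sigma$ consisting of homomorphisms, such that
\begin{equation}\label{eq:ao}
\mu(g;f_1,\ldots,f_n)\,\mu(g';f_1',\ldots,f_n')=\mu\big(gg';f_{\pi(g')(1)}f_1',\ldots,f_{\pi(g')(n)}f_n'\big)
\end{equation}
whenever the right side is defined. It is \emph{reduced} if $\Lambda(0)$ and $\Lambda(1)$ are trivial.
\end{Defi}

We use the following notions from \cite{cg,gurski}. A \emph{$\mb{\Lambda}$-operad} is a nonsymmetric operad $R$ with right actions of $\Lambda(n)$ on $R(n)$ which satisfy the two usual equivariance axioms, with $\Lambda$ in place of $\Sigma$. It is a \emph{$\mb{\Lambda}_\infty$ operad} if the actions are free and every $R(n)$ is contractible. The \emph{symmetrization} $\{R(n)\times_{\Lambda(n)}\Sigma_n\}$ of a $\mb{\Lambda}$-operad is a symmetric operad with the same algebras.

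Let $E\Lambda(n)$ be the groupoid with object set $\Lambda(n)$ and one morphism between any two objects. These groupoids form a $\mb{\Lambda}_\infty$ operad in $\mb{Cat}$. Its algebras are the \emph{$\mb{\Lambda}$-monoidal categories}, and its monad is the Borel construction $X\mapsto\coprod_n E\Lambda(n)\times_{\Lambda(n)}X^n$.

\begin{Defi}
Let $Q\mb{\Lambda}$ be the symmetrization of $E\Lambda$. The \emph{classifying operad} of $\mb{\Lambda}$ is $\BB\mb{\Lambda}=NQ\mb{\Lambda}$.
\end{Defi}

The groupoid $Q\mb{\Lambda}(n)$ has object set $\Sigma_n$, and a morphism $\sigma\to\pi(g)\sigma$ for each $g\in\Lambda(n)$. Thus $\BB\mb{\Lambda}$ is aspherical and $\Sigma$-free, and $\BB\mb{\Lambda}(n)/\Sigma_n=B\Lambda(n)$.

\begin{lem}\label{lem:dictionary}
The functor $Q$ is an equivalence from action operads to the category of symmetric operads in groupoids whose operad of objects is $\As$, with maps which are the identity on objects.
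\end{lem}
\begin{proof}
Given such an operad $Q'$, let $\Lambda(n)$ be the set of morphisms of $Q'(n)$ whose source is the identity permutation, and let $\pi(g)$ be the target of $g$. Every morphism is uniquely of the form $g\cdot\sigma$ with $g\in\Lambda(n)$ and $\sigma\in\Sigma_n$. Hence $\Lambda(n)$ is the group $Q'(n)/\Sigma_n$, with product $gh=(g\cdot\pi(h))\circ h$. Identity permutations are closed under $\mu$, so $\Lambda$ is a nonsymmetric operad and $\pi$ is an operad map. By functoriality and equivariance of $\mu$, the right side of \eqref{eq:ao} equals
\[
\big(\mu(g;f_1,\ldots,f_n)\cdot\pi\mu(g';f_1',\ldots,f_n')\big)\circ\mu(g';f_1',\ldots,f_n'),
\]
which is the left side. Equivariance also determines the composition of $Q'$ from that of $\Lambda$, so this construction is inverse to $Q$.
\end{proof}

\begin{Defi}
A \emph{based operad} is an operad $P$ with a map $\As\to P$ which is surjective on $\pi_0$. Maps of based operads are maps under $\As$.
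\end{Defi}

Classifying operads are based, and so is any operad of connected spaces with a map from $\As$. For a based operad $O$, consider the groupoid with object set $\Sigma_n$ whose morphisms are the homotopy classes of paths between the corresponding vertices of $O(n)$. These groupoids form an operad, so by Lemma \ref{lem:dictionary} they define an action operad $\pi_1O$. We have $\pi_1\BB\mb{\Lambda}\cong\mb{\Lambda}$.

\begin{lem}\label{lem:zigzag}
If $O$ is an aspherical based operad, then the natural maps
\[
\BB\pi_1O\longrightarrow N\Pi O\longleftarrow O
\]
are weak equivalences of based operads. If $O$ is $\Sigma$-free, then so is $N\Pi O$, and $O(n)/\Sigma_n$ is a classifying space for $(\pi_1O)(n)$.
\end{lem}
\begin{proof}
Both $N$ and $\Pi$ preserve finite products, so these are maps of operads. The first is the nerve of a fully faithful and essentially surjective functor, and the second is a weak equivalence by asphericity. The last sentence follows because freeness of an action can be checked on vertices.
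\end{proof}

\section{A relative Kan--Thurston construction}

The induction in the next section needs two things from the Kan--Thurston theorem. A given aspherical space has to be kept as part of the answer, and acyclicity has to survive strict pullbacks. In this section we obtain both, either functorially or within finite spaces.

\begin{Defi}
A space is \emph{acyclic} if it has the integral homology of a point. A map of spaces is
\begin{enumerate}
\item \emph{faithful} if it is injective on $\pi_1$ at every vertex,
\item \emph{acyclic} if all of its homotopy fibres are acyclic, and
\item \emph{universally acyclic} if every pullback of it is an isomorphism on integral homology.
\end{enumerate}
\end{Defi}

An acyclic map of connected spaces is the same thing as a plus construction with respect to some perfect normal subgroup of the fundamental group. The third notion is a homological analogue of the simple maps of \cite{wjr}.

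\begin{lem}\label{lem:ua}
\begin{enumerate}
\item Universally acyclic maps are acyclic, and are closed under composition and pullback.
\item A Kan fibration with acyclic fibres is universally acyclic, and so is a projection $Z\times C\to Z$ with $C$ acyclic.
\item Consider a map of diagrams from $X_1\leftarrow X_0\to X_2$ to $Z_1\leftarrow Z_0\to Z_2$, where $X_0\to X_2$ and $Z_0\to Z_2$ are injective. If each $X_i\to Z_i$ is universally acyclic, then so is the map of pushouts.
\end{enumerate}
\end{lem}
\begin{proof}
A homotopy fibre is the pullback along a Kan fibration with contractible source, and the closure properties are immediate. The second statement follows from the Serre spectral sequence and the K\"unneth theorem. For the third, pulling back preserves pushouts and injections, so we may compare Mayer--Vietoris sequences after any pullback.
\end{proof}

All of our proofs of asphericity rest on the classical theorem about graphs of groups \cite[Theorem 1B.11]{hatcher}, in the following form.

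\begin{lem}\label{lem:amalgam}
Let $X_1\leftarrow X_0\to X_2$ be faithful maps of aspherical spaces, one of which is injective. Then the pushout is aspherical, and the maps to it from $X_1$ and $X_2$ are faithful.
\end{lem}

\begin{nota}\label{nota:higman}
The presentation complex of Higman's group
\[
\langle a_i\ (i\in\ZZ/4)\mid a_ia_{i+1}=a_{i+1}a_i^2\rangle
\]
is acyclic and aspherical \cite{dv}, and $a_0$ has infinite order. Let $H$ be a finite simplicial model of it with one vertex $*$, and let $h\colon\Delta^1\to H$ represent $a_0$.
\end{nota}

A space is \emph{nonsingular} if each nondegenerate simplex has distinct vertices, or equivalently is embedded. Nonsingular spaces are closed under subspaces, products, cones, and pushouts of two injections. Let $\mathcal N$ be the category of nonsingular spaces and those maps which preserve nondegenerate simplices. The next construction is a version of Maunder's \cite{maunder}, which is based on \cite{bdh}; see also \cite{leary}.

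\begin{prop}\label{prop:maunder}
There are functors $T$ and $C$ from $\mathcal N$ to spaces and to pointed spaces, respectively, and natural maps $K\xleftarrow{t}TK\xrightarrow{u}CK$, with the following properties.
\begin{enumerate}
\item $TK$ and $CK$ are aspherical, and they are finite if $K$ is.
\item $CK$ is acyclic, $t$ is universally acyclic, and $u$ is faithful.
\item $T$ and $C$ take injections to faithful injections.
\end{enumerate}
\end{prop}
\begin{proof}
Put $T\varnothing=\varnothing$ and $C\varnothing=*$. Suppose that everything is defined in dimensions below $m$. Let $M$ be the mapping cylinder of $u\colon T\partial\Delta^m\to C\partial\Delta^m$, and embed $T\partial\Delta^m$ in $M\times\Delta^m$ using the free end of the cylinder and the map $t$. Let $K$ have dimension $m$, with $(m-1)$-skeleton $K'$. For each nondegenerate $m$-simplex $\sigma$, attach
\begin{itemize}
\item $M\times\Delta^m$ to $TK'$ along $T\partial\Delta^m=T\partial\sigma\to TK'$, and
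\item $T\partial\sigma\times H$ to $CK'$ along $T\partial\sigma\times *\to TK'\to CK'$.
\end{itemize}
This defines $TK$ and $CK$. On $M\times\Delta^m$, the map $t$ is the projection followed by $\sigma$. The map $u$ is the projection to $M$, followed by $1\times h$ on the cylinder $T\partial\sigma\times\Delta^1$ and by $C\partial\sigma\to CK'$ on its base. These definitions are natural in $K$, and preserve injections and finiteness.

By passing to filtered unions, it suffices to check the remaining properties for finite $K$. We use induction on the number of nondegenerate simplices. Let $L$ be obtained from $K$ by removing a maximal simplex $\sigma$; every proper subspace lies in such an $L$. Then
\[
TK=TL\cup_{T\partial\sigma}(M\times\Delta^m),\qquad CK=CL\cup_{T\partial\sigma}(T\partial\sigma\times H),
\]
and $M\times\Delta^m\simeq C\partial\sigma$. By induction, all of the maps $T\partial\sigma\to TL\to CL$ and $T\partial\sigma\to C\partial\sigma\to CL$ are faithful. Lemma \ref{lem:amalgam} now gives (1) and (3), and Lemma \ref{lem:ua} shows that $t$ is universally acyclic. Since $H$ is acyclic, $CL\to CK$ is a homology isomorphism, so $CK$ is acyclic.

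It remains to see that $u$ is faithful. Both pushouts are graphs of groups, with one edge $e$ for each component of $T\partial\sigma$ and the same edge groups $\Gamma_e$. The vertex groups of $TK$ inject into $\pi_1CL$, hence into $\pi_1CK$. Consider a reduced loop of positive length for $TK$. The map $u$ replaces each crossing of an edge $e$ by an excursion from $\pi_1CL$ to the vertex group $\Gamma_e\times\pi_1H$ and back. This excursion picks up the element $a_0^{\pm1}$, which is not in $\Gamma_e$. Between two consecutive crossings of the same edge $e$, the original loop has an element outside $\Gamma_e$. That element stays outside $\Gamma_e$ in $\pi_1CL$, because $TL\to CL$ and $C\partial\sigma\to CL$ are faithful. The image loop is therefore reduced, and so is nontrivial.
\end{proof}

To apply this to arbitrary spaces we replace them by nonsingular ones. The first replacement below is Segal's unravelling \cite{segal68}.

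\begin{lem}\label{lem:nonsing}
\begin{enumerate}
\item There is a functor $Z\mapsto Z^\sharp$ from spaces to $\mathcal N$ with a natural weak equivalence $Z^\sharp\to Z$, under which the preimage of a subspace $D$ is $D^\sharp$.
\item Every finite space $Z$ receives a universally acyclic map from a finite nonsingular space.
\end{enumerate}
\end{lem}
\begin{proof}
Let the nondegenerate $m$-simplices of $Z^\sharp$ be the pairs consisting of an arbitrary simplex $z\in Z_m$ and a sequence $n_0<\cdots<n_m$ of natural numbers, with faces taken in both entries. This functor preserves colimits and injections, so the projection to $Z$ is always a weak equivalence provided that it is one for $Z=\Delta^q$. Now $(\Delta^q)^\sharp$ is the nerve of the poset $\{0,\ldots,q\}\times\mathbb N$ in which $(i,n)<(i',n')$ when $i\leq i'$ and $n<n'$. This poset is directed, so its nerve is contractible.

For (2), write $Z=Z'\cup_{\partial\Delta^m}\Delta^m$ and suppose by induction that $K'\to Z'$ is as required. Let $W=K'\times_{Z'}\partial\Delta^m$, a subspace of $K'\times\Delta^m$. The space
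\[
(K'\times\Delta^m)\cup_W(\operatorname{cone}(K')\times\Delta^m)
\]
is finite and nonsingular. Its three pieces have universally acyclic projections to $Z'$, $\partial\Delta^m$ and $\Delta^m$, so Lemma \ref{lem:ua} applies.
\end{proof}

\begin{Defi}
Let $D$ be an aspherical space. A \emph{resolution} of a map $D\to Z$ is a factorization $D\to X\to Z$ in which $X$ is aspherical, $D\to X$ is a faithful injection, and $X\to Z$ is universally acyclic.
\end{Defi}

\begin{prop}\label{prop:resolution}
Maps $D\to Z$ with $D$ aspherical have functorial resolutions. If $D$ and $Z$ are finite, then there is also a resolution with $X$ finite.
\end{prop}
\begin{proof}
The projection from the mapping cylinder to $Z$ is universally acyclic by Lemma \ref{lem:ua}, so we may assume that $D$ is a subspace of $Z$. Take $K\to Z$ from either part of Lemma \ref{lem:nonsing}, and let $L$ be the preimage of $D$. Put
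\[
X=(D\times CL)\cup_{TL}TK,
\]
where $TL\to D\times CL$ has components $TL\to L\to D$ and $u$. This map is faithful because $u$ is. By Lemma \ref{lem:amalgam}, $X$ is aspherical and the inclusion of $D=D\times *$ is faithful. By Lemma \ref{lem:ua}, the first of the maps
\[
X\longrightarrow D\cup_LK\longrightarrow D\cup_DZ=Z
\]
is universally acyclic. In the finite case the same lemma applies to the second map, and we are done.

In the functorial case the second map is a weak equivalence, so $X\to Z$ is acyclic. Factor it functorially as an injective weak equivalence followed by a Kan fibration. That fibration has acyclic fibres, so it is universally acyclic.
\end{proof}

\section{Attaching operations to an aspherical operad}

We now study the effect of enlarging a reduced operad in a single arity. It is convenient to index operads by finite sets. For a function $f\colon S\to I$, we write $x(y_i)_{i\in I}\in O(S)$ for the composite of $x\in O(I)$ with the operations $y_i\in O(f^{-1}i)$.

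In a reduced operad, inserting the point of $O(\varnothing)$ in all inputs outside $U\subseteq S$ gives a \emph{restriction} map $O(S)\to O(U)$, written $x\mapsto x|_U$. For braids this is the deletion of strands. Restrictions are natural in bijections, and satisfy $x|_S=x$, $(x|_U)|_V=x|_V$, and
\begin{equation}\label{eq:res}
\big(x(y_i)_{i\in I}\big)\big|_U=(x|_{f(U)})\big(y_i|_{U\cap f^{-1}i}\big)_{i\in f(U)}.
\end{equation}
Conversely, an operad defined on nonempty sets, with a point in arity one and with restrictions to nonempty subsets satisfying these rules, extends uniquely to a reduced operad \cite[Part 1, Section 2.2]{fresse}. The \emph{matching space} of $O$ at a finite set $J$ is
\[
MO(J)=\lim_{U\subsetneq J}O(U).
\]

\begin{Defi}
Let $O$ be a reduced operad and $k\geq2$. An \emph{enlargement} of $O$ in arity $k$ consists of factorizations $O(J)\subseteq X(J)\to MO(J)$ of the restriction maps, for all $k$-element sets $J$, which are functorial in bijections. We write $O[X]$ for the operad on nonempty sets obtained from $O$ by pushing out along the map from the free operad on $O(k)$ to the free operad on $X$.
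\end{Defi}

In each simplicial degree, $O[X]$ is the coproduct of $O$ with the free operad on the simplices of $X$ which are not in $O$. By the usual description of such a coproduct, a simplex of $O[X](S)$ is represented uniquely, up to isomorphism, by a rooted tree with leaves $S$ and two kinds of vertices.
\begin{itemize}
\item An \emph{old} vertex has at least one input and is labelled by a simplex of $O$, possibly the identity. Each input is a leaf or comes from a new vertex.
\item A \emph{new} vertex has $k$ inputs and is labelled by a simplex of $X$ which is not in $O$. Each input comes from an old vertex.
\end{itemize}
The root vertex is old. A simplicial operator acts on the labels, and a new vertex whose label falls into $O$ is then composed with its neighbours. Since $O(1)$ is a point, we have
\begin{equation}\label{eq:low}
O[X](S)=O(S)\ \text{ if } |S|<k,\qquad O[X](S)=X(S)\ \text{ if } |S|=k.
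\end{equation}

\begin{lem}\label{lem:reduced}
The given restrictions on $O$ and $X$ extend to make $O[X]$ a reduced operad. A map of reduced operads $O\to P$ extends to $O[X]$ once we are given natural extensions $X(J)\to P(J)$ which commute with restrictions.
\end{lem}
\begin{proof}
Formula \eqref{eq:res} defines an operad structure on the spaces $\prod_{\varnothing\neq U\subseteq S}O[X](U)$. Sending $x$ to $(x|_U)_U$ gives compatible maps from $O$ and from $X$ to this operad, hence a map from $O[X]$. Its components are restrictions satisfying \eqref{eq:res}. The identities $x|_S=x$ and $(x|_U)|_V=x|_V$ hold on $O$ and $X$, and are preserved by composition, so they hold everywhere. For the same reason, the map to $P$ given by the universal property of the pushout commutes with restrictions.
\end{proof}

The following is the key result of the paper. The shape of the induction is familiar from the decomposition of a graph product of groups as an iterated amalgam.

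\begin{prop}\label{prop:key}
Let $O$ be an aspherical reduced operad, and let $X$ be an enlargement in arity $k$ such that $X(J)$ is aspherical and $O(J)\to X(J)$ is faithful. Then $O[X]$ is aspherical and $O\to O[X]$ is a faithful injection. If $O$ and $X$ are finite, then so is $O[X]$.
\end{prop}
\begin{proof}
A \emph{support} in a finite set $S$ is a set $\alpha$ of $k$ disjoint nonempty subsets of $S$, called its \emph{blocks}. We write $\overline\alpha$ for their union. A new vertex of a tree has a support, whose blocks are the sets of leaves above its $k$ inputs. Say that $\beta$ is \emph{independent} of $\alpha$ if one of the following holds:
\begin{enumerate}
\item[(a)] $\overline\beta$ is contained in a block of $\alpha$;
\item[(b)] $\overline\alpha$ is contained in a block of $\beta$, or is disjoint from $\overline\beta$.
\end{enumerate}
The supports of two different new vertices of a tree are independent. Since $k\geq2$, no support is independent of itself, so a support occurs at most once in a tree.

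For a set $F$ of supports in $S$, let $Y_F(S)\subseteq O[X](S)$ consist of the simplices all of whose supports belong to $F$. Simplicial operators can only remove supports, so this is a subspace. It equals $O(S)$ when $F$ is empty, and $O[X](S)$ when $F$ contains every support. We prove, by induction on $|S|$ and then on $|F|$, that $Y_F(S)$ is aspherical and that $Y_{F'}(S)\to Y_F(S)$ is faithful for all $F'\subseteq F$. The case of empty $F$ holds by hypothesis. For the inductive step, it is enough to treat $F'=F\setminus\{\alpha\}$ for an arbitrary $\alpha\in F$.

We first express $Y_F(S)$ as a pushout. Let $S/\overline\alpha$ be the set obtained by collapsing $\overline\alpha$ to one element. Let $F_0$ be the set of supports in $S/\overline\alpha$ whose preimage lies in $F$. For a block $B\in\alpha$, let $F_B$ be the set of $\beta\in F$ with $\overline\beta\subseteq B$. Put
\[
L=Y_{F_0}(S/\overline\alpha)\times\prod_{B\in\alpha}Y_{F_B}(B).
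\]
The sets $S/\overline\alpha$ and $B$ are all smaller than $S$, so $L$ is aspherical. For $x\in X(\alpha)$ and $(z,(y_B))\in L$, let $c(x,z,(y_B))$ be the result of inserting $x(y_B)_{B\in\alpha}$ in the collapsed input of $z$. This gives a square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
O(\alpha)\times L\ar[r]^-{c}\ar[d] & Y_{F'}(S)\ar[d]\\
X(\alpha)\times L\ar[r]^-{c} & Y_F(S).
}}
\end{equation}
A simplex of $Y_F(S)$ outside $Y_{F'}(S)$ has exactly one vertex with support $\alpha$. Cutting the tree around that vertex shows that $c$ is a bijection between the complements of the two vertical inclusions. Hence the square is a pushout.

The left side of the square is a faithful injection of aspherical spaces, and $Y_{F'}(S)$ is aspherical by induction. By Lemma \ref{lem:amalgam}, it remains to show that the top is faithful. Let $F''\subseteq F'$ consist of the supports which are independent of $\alpha$. The top map factors as
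\[
O(\alpha)\times L\longrightarrow Y_{F''}(S)\longrightarrow Y_{F'}(S),
\]
and the second map is faithful by induction. We show that the first has a retraction.

Choose a set $U$ consisting of one element from each block of $\alpha$. Choose a set $V$ consisting of $S\setminus\overline\alpha$ and one element of $\overline\alpha$. Identify $U$ with $\alpha$ and $V$ with $S/\overline\alpha$, and for $y\in Y_{F''}(S)$ define
\[
r(y)=\big(y|_U,\ y|_V,\ (y|_B)_{B\in\alpha}\big).
\]
We must check that this lies in $O(\alpha)\times L$. By \eqref{eq:res}, restriction to a subset $W$ is computed one vertex at a time. A new vertex with support $\beta$ remains new exactly when $W$ meets all $k$ blocks of $\beta$, and its blocks are then intersected with $W$. Let $\beta\in F''$.
\begin{itemize}
\item In both (a) and (b), the set $U$ meets at most one block of $\beta$. So $y|_U$ has no new vertices, and lies in $O(\alpha)$.
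\item In case (a), $V$ meets at most one block of $\beta$. In case (b), $\beta$ is the preimage of its intersection with $V=S/\overline\alpha$. So $y|_V$ lies in $Y_{F_0}(S/\overline\alpha)$.
\item A block $B$ of $\alpha$ meets two blocks of $\beta$ only if $\overline\beta\subseteq B$. So $y|_B$ lies in $Y_{F_B}(B)$.
\end{itemize}
Finally, the restriction of any operation to one input is the identity, since $O(1)$ is a point. Formula \eqref{eq:res} therefore gives $rc=\mathrm{id}$ on $O(\alpha)\times L$. This completes the induction. Finiteness follows from \eqref{eq:square} by the same induction.
\end{proof}

We can now lift Proposition \ref{prop:resolution} from spaces to operads.

\begin{thm}\label{thm:factor}
Let $O^1\to P$ be a map of reduced operads with $O^1$ aspherical. It has a functorial factorization $O^1\to O\to P$ through a reduced operad $O$ such that
\begin{itemize}
\item $O$ is aspherical,
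\item $O^1\to O$ is a faithful injection, and
\item $O\to P$ is universally acyclic.
\end{itemize}
If $O^1$ and $P$ are finite and $P$ is $\Sigma$-free, then there is also such a factorization with $O$ finite.
\end{thm}
\begin{proof}
Suppose that $k\geq2$ and that an aspherical reduced operad $O^{k-1}$ over $P$ has been constructed. For each $k$-element set $J$, take the functorial resolution
\begin{equation}\label{eq:step}
O^{k-1}(J)\longrightarrow X(J)\longrightarrow Z(J)=MO^{k-1}(J)\times_{MP(J)}P(J).
\end{equation}
Then $X$ is an enlargement in arity $k$, and we put $O^k=O^{k-1}[X]$. This is a reduced operad over $P$ by Lemma \ref{lem:reduced}. By Proposition \ref{prop:key}, it is aspherical and $O^{k-1}\to O^k$ is a faithful injection.

Let $O$ be the union of the $O^k$. By \eqref{eq:low}, $O(S)=O^k(S)$ as soon as $k\geq|S|$, which gives the first two properties. It also shows that for every $J$ with at least two elements, the map
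\begin{equation}\label{eq:match}
O(J)\longrightarrow MO(J)\times_{MP(J)}P(J)
\end{equation}
is the second map of \eqref{eq:step}, and so is universally acyclic.

Now fix $S$. Let $\mathcal U$ be a family of subsets of $S$ which is closed under taking subsets. Let $W_{\mathcal U}$ be the space of pairs consisting of $p\in P(S)$ and a family of lifts $x_U\in O(U)$ of $p|_U$, for $U\in\mathcal U$, compatible with restriction. If $\mathcal U$ consists of the sets with at most one element then $W_{\mathcal U}=P(S)$, and if it consists of all subsets then $W_{\mathcal U}=O(S)$. We can pass from the first family to the second by adding one set $J$ at a time, in order of size. Each map $W_{\mathcal U\cup\{J\}}\to W_{\mathcal U}$ is a pullback of \eqref{eq:match}. Hence $O(S)\to P(S)$ is universally acyclic.

In the finite case, the two outer spaces in \eqref{eq:step} are finite by induction. The group $\Sigma_k$ acts freely on them because they map equivariantly to $P(k)$. Choose a finite resolution of $O^{k-1}(k)/\Sigma_k\to Z(k)/\Sigma_k$, and pull it back along the covering $Z(k)\to Z(k)/\Sigma_k$. The result is a finite equivariant resolution, which we use in \eqref{eq:step}. Then $O^k$ is finite by Proposition \ref{prop:key}, and the rest of the proof is unchanged.
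\end{proof}

\section{The homotopical image of the Borel construction}

The image of the Borel construction among 2-monads is described in \cite{gurski}. This section describes its image among operads once acyclic maps are inverted, and shows that inverting them has no effect on grouplike algebras.

\begin{thm}\label{thm:main}
For every reduced based operad $P$ there is a reduced action operad $\mb{\Lambda}_P$ and a diagram of reduced based operads
\begin{equation}\label{eq:main}
\BB\mb{\Lambda}_P\xrightarrow{\ \simeq\ }N\Pi O\xleftarrow{\ \simeq\ }O\longrightarrow P
\end{equation}
in which the last map is acyclic. These can be chosen functorially in $P$. If $P$ is finite and $\Sigma$-free, then they can instead be chosen so that every group $\Lambda_P(n)$ has a finite classifying space.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:factor} to $\As\to P$. An acyclic map is bijective on $\pi_0$, so $O$ is based. Put $\mb{\Lambda}_P=\pi_1O$ and use Lemma \ref{lem:zigzag}.
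\end{proof}

By an \emph{equivalence of homotopy theories} we mean a pair of functors which preserve weak equivalences, and whose composites are joined to the identities by zigzags of natural weak equivalences. Call a map of action operads a \emph{homology isomorphism} if it induces one on classifying operads. Call $\mb{\Lambda}$ \emph{perfect} if each $\pi\colon\Lambda(n)\to\Sigma_n$ is surjective with perfect kernel.

\begin{cor}
With homology isomorphisms as the weak equivalences on both sides, $\BB$ is an equivalence of homotopy theories from reduced action operads to reduced based operads. The homotopy theory of perfect reduced action operads is equivalent to that of simply connected reduced based operads with their usual weak equivalences.
\end{cor}
\begin{proof}
The inverse of $\BB$ is $P\mapsto\mb{\Lambda}_P$, which preserves homology isomorphisms by \eqref{eq:main}. That diagram is one of the required zigzags. The other is the map $\mb{\Lambda}_{\BB\mb{\Lambda}}\to\mb{\Lambda}$ obtained by applying $\pi_1$ to $O\to\BB\mb{\Lambda}$.

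Under this equivalence, perfect action operads correspond to operads of connected spaces with perfect fundamental groups. For such a space $Y$, the Bousfield--Kan completion $Y\to\ZZ_\infty Y$ is a homology isomorphism to a simply connected space \cite[VII.3.2]{bk}. Completion is lax symmetric monoidal \cite[I.7.2]{bk} and preserves the point, so it gives a natural homology isomorphism from each of these operads to a simply connected one. A homology isomorphism of simply connected spaces is a weak equivalence.
\end{proof}

We turn to algebras. If $X$ is an algebra over a based operad or over a $\mb{\Lambda}_\infty$ operad, then $\pi_0X$ is a monoid, and $X$ is \emph{grouplike} if this monoid is a group. We use the two-sided bar construction of \cite{may}.

\begin{lem}\label{lem:bar}
Let $\varphi\colon O\to P$ be a homology isomorphism of $\Sigma$-free operads. There is a functor $\varphi_!$ from $O$-algebras to $P$-algebras whose composites with restriction $\varphi^*$ are joined to the identities by natural homology isomorphisms. These are weak equivalences if $\varphi$ is a weak equivalence. If $\varphi$ is a map of based operads, then they are weak equivalences on grouplike algebras.
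\end{lem}
\begin{proof}
Write $OY=\coprod_nO(n)\times_{\Sigma_n}Y^n$, and similarly for $P$. Since the actions are free, $OY\to PY$ is a homology isomorphism for every space $Y$, and a weak equivalence if $\varphi$ is one. Put $\varphi_!X=B(P,O,X)$. In the diagram of $O$-algebras
\[
X\longleftarrow B(O,O,X)\longrightarrow\varphi^*\varphi_!X,
\]
the left map is a weak equivalence. The right map is the diagonal of a map which is of the form $OY\to PY$ in each degree, so it is a homology isomorphism, or a weak equivalence, accordingly. The same then holds for the natural map $\varphi_!\varphi^*X'\to X'$ of $P$-algebras, by two out of three.

For the last claim, a homology isomorphism is bijective on $\pi_0$, so all of the algebras involved are grouplike simplicial monoids. Their components are simple spaces, so a homology isomorphism between them is a weak equivalence.
\end{proof}

\begin{thm}\label{thm:recognition}
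Let $P$ be a $\Sigma$-free reduced based operad, and let $\mb{\Lambda}$ be any action operad fitting into a diagram \eqref{eq:main}. For every $\mb{\Lambda}_\infty$ operad $R$ in spaces, there is an equivalence of homotopy theories between grouplike $R$-algebras and grouplike $P$-algebras. It preserves underlying spaces up to natural weak equivalence.
\end{thm}
\begin{proof}
The projections $R\leftarrow R\times NE\Lambda\to NE\Lambda$ are weak equivalences of $\mb{\Lambda}$-operads with free actions. Their symmetrizations are therefore weak equivalences of $\Sigma$-free operads, and the last of these operads is $\BB\mb{\Lambda}$. The operads in \eqref{eq:main} are also $\Sigma$-free. Apply Lemma \ref{lem:bar} to each of these five maps.
\end{proof}

Some hypothesis on $P(1)$ is needed in Theorem \ref{thm:main}, because $\Lambda(1)$ is abelian in every action operad. When $P(1)$ is a group, we can say exactly what the hypothesis should be.

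\begin{thm}\label{thm:sharp}
Let $P$ be a based operad in which $P(0)$ is a point and $G=P(1)$ is a simplicial group. Then $P$ receives an acyclic map of based operads from an aspherical based operad, and hence has a diagram of based operads of the form \eqref{eq:main}, if and only if $G$ is aspherical.
\end{thm}
\begin{proof}
Note that $G$ is connected, since $P$ is based. If $O\to P$ is acyclic, then $O(1)\to G$ is a homology isomorphism of connected monoids, and so is a weak equivalence. This proves necessity.

Suppose that $G$ is aspherical. The operations of $P$ whose restriction to every single input is the identity form a reduced based suboperad $P'$. The group $G$ acts on $P'$ by conjugation, and composition $P'(n)\times G^n\to P(n)$ identifies $P$ with the semidirect product $P'\rtimes G$ of \cite{sw}. It suffices to find an equivariant acyclic map $O\to P'$ under $\As$, with $O$ aspherical, for then $O\rtimes G\to P$ is as required.

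Let $O^1$ be the reduced operad which in simplicial degree $m$ describes a family of monoid structures, indexed by $G_m$, with a common unit. Then $G$ acts on $O^1$, and $\As\to P'$ extends to an equivariant map $O^1\to P'$. For $n\geq2$, an operation in $O^1(n)$ is a planar tree with numbered leaves, whose vertices have at least two inputs and have labels in $G$, adjacent labels being different. Record the order of the leaves, the label at the root, and the ratio $g^{-1}g'$ of the labels along each inner edge. This gives $O^1(n)\cong\Sigma_n\times G\times Y$. Here $Y$ is the space of families $(g_I)$ in $G$, indexed by the intervals $I\subseteq\{1,\ldots,n\}$ with $2\leq|I|<n$, such that the intervals with $g_I\neq1$ are pairwise nested or disjoint.

Let $Y_F\subseteq Y$ be the subspace where $g_I=1$ outside a set $F$ of intervals. For $I\in F$, the space $Y_F$ is the pushout of $Y_{F\setminus\{I\}}\leftarrow Y_{F'}\to G\times Y_{F'}$, where $F'$ consists of the other members of $F$ which are nested with or disjoint from $I$. Both maps have retractions, so $O^1$ is aspherical by Lemma \ref{lem:amalgam} and induction on $F$.

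We now repeat the proof of Theorem \ref{thm:factor}, making each resolution $D\to X\to Z$ in \eqref{eq:step} equivariant, so that $G$ acts on each $O^k$. Suppose that $G$ acts freely on $D$ and $Z$, and that the orbit maps $G\to D$ are faithful. Then $D/G$ is aspherical. Take the functorial resolution of $D/G\to Z/G$ and pull it back along $Z\to Z/G$. The exact sequences of these principal bundles show that the result is a resolution, and that the orbit maps $G\to X$ are faithful.

For $k=2$ we have $D=\Sigma_2\times G$. The supposition holds after multiplying $Z$ by a contractible free $G$-space containing $G$, and the projection back to $Z$ is universally acyclic. For $k>2$ it holds because $D$ and $Z$ map equivariantly, by restriction, to the space $X$ already constructed in arity two.
\end{proof}

\section{Higher braid groups}

We now apply the general theory to iterated loop spaces. This requires finite reduced models of the little cubes operads, and Smith's filtration \cite{smith} of the Barratt--Eccles operad provides them.

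\begin{Defi}
For $d\geq1$, an $m$-simplex of $\EE_d(S)$ is a sequence of $m+1$ linear orders on $S$ in which each pair of elements changes its relative order at most $d-1$ times. Composition is given by substitution of linear orders.
\end{Defi}

Each $\EE_d$ is a reduced $\Sigma$-free based operad, and $\EE_1=\As$. It is finite, since a nondegenerate simplex of $\EE_d(n)$ has dimension at most $(d-1)\binom n2$. Berger \cite{berger} proved that its realization is weakly equivalent to the little $d$-cubes operad. In particular, $\EE_d(n)/\Sigma_n$ is a model for the space of unordered configurations of $n$ points in $\RR^d$. By \cite{may,segal73}, the grouplike $\EE_d$-algebras are the $d$-fold loop spaces up to weak equivalence, and the free $\EE_d$-algebra on a space $Y$ has group completion $\Omega^d\Sigma^d(Y_+)$.

\begin{example}\label{ex:two}
The operad $\EE_2$ is aspherical, because configuration spaces of the plane are. The space $\EE_2(n)/\Sigma_n$ has one vertex, an edge $b_w$ for each $w\in\Sigma_n$, and a triangle imposing $b_{vw}=b_vb_w$ whenever the Coxeter lengths of $v$ and $w$ add. This is the standard presentation of the braid group by positive permutation braids. Operadic composites of the $b_w$ are computed by composing the permutations, both in $\EE_2$ and in the braid operad. By \eqref{eq:ao} these values determine $\mu$, so $\pi_1\EE_2$ is the action operad $\mb{Br}$ of braid groups.
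\end{example}

\begin{thm}\label{thm:braids}
There are inclusions of reduced action operads $\mb{Br}=\mb{Br}_2\subseteq\mb{Br}_3\subseteq\cdots$ with the following properties for every $d\geq2$.
\begin{enumerate}
\item Each group $\Br_d(n)$ has a finite classifying space, which maps acyclically to the space of unordered configurations of $n$ points in $\RR^d$.
\item For every $(\mb{Br}_d)_\infty$ operad $R$ in spaces, the homotopy theory of grouplike $R$-algebras is equivalent to that of $d$-fold loop spaces.
\item The group completion of the nerve of a $\mb{Br}_d$-monoidal category is a $d$-fold loop space, and every $d$-fold loop space arises in this way up to weak equivalence.
\item For a small category $X$, the nerve of the Borel construction
\[
\coprod_{n\geq0}E\Br_d(n)\times_{\Br_d(n)}X^n
\]
has group completion $\Omega^d\Sigma^d(NX_+)$. If $\Br_d(\infty)$ is the colimit of the groups $\Br_d(n)$ under block sum with the identity of $\Br_d(1)$, then
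\[
\ZZ\times B\Br_d(\infty)^+\simeq\Omega^dS^d.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Put $O_2=\EE_2$. For $d>2$, apply the finite case of Theorem \ref{thm:factor} to the composite $O_{d-1}\to\EE_{d-1}\subseteq\EE_d$, obtaining $O_{d-1}\to O_d\to\EE_d$. Define $\mb{Br}_d=\pi_1O_d$, so that $\mb{Br}_2=\mb{Br}$ by Example \ref{ex:two}. The homomorphism $\Br_{d-1}(n)\to\Br_d(n)$ lies over $\Sigma_n$, and is injective on the kernels of $\pi$ because $O_{d-1}\to O_d$ is faithful. It is therefore injective.

By Lemma \ref{lem:zigzag}, $\mb{Br}_d$ and $\EE_d$ fit into a diagram \eqref{eq:main}, and the finite space $O_d(n)/\Sigma_n$ is a classifying space for $\Br_d(n)$. Its map to $\EE_d(n)/\Sigma_n$ has the same homotopy fibres as $O_d(n)\to\EE_d(n)$. This proves (1), and (2) is a case of Theorem \ref{thm:recognition}.

For the remaining claims, note that a homology isomorphism of simplicial monoids induces a weak equivalence of group completions $\Omega BM$. Indeed, $\pi_1BM$ depends only on $\pi_0M$, and the bar spectral sequence computes the homology of $BM$, with any local coefficients, from the homology of the powers of $M$.

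By Lemma \ref{lem:bar}, the nerve of a $\mb{Br}_d$-monoidal category is joined to an $\EE_d$-algebra by homology isomorphisms of monoids, so its group completion is a $d$-fold loop space. Conversely, a $d$-fold loop space corresponds by (2) to a grouplike $\BB\mb{Br}_d$-algebra. Fiedorowicz, Stelzer and Vogt \cite{fsv} proved that if $Q'$ is a $\Sigma$-free operad in $\mb{Cat}$, then every algebra over its classifying space is weakly equivalent, as an algebra, to the classifying space of a $Q'$-algebra in $\mb{Cat}$. Taking $Q'=Q\mb{Br}_d$ gives (3).

The nerve in (4) is the free $\BB\mb{Br}_d$-algebra on $NX$. Diagram \eqref{eq:main} joins it to the free $\EE_d$-algebra on $NX$ by homology isomorphisms of monoids, which identifies its group completion. When $X$ is a point, we obtain the homotopy commutative monoid $\coprod_nB\Br_d(n)$. For a homotopy commutative monoid, the group completion theorem says that the map from the stabilization to the group completion is acyclic \cite{ms,rw}. Thus $\ZZ\times B\Br_d(\infty)\to\Omega^dS^d$ is acyclic. Its target has abelian fundamental groups, so it is the plus construction.
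\end{proof}

Any finite equivariant resolutions may be used in \eqref{eq:step}, and in low arity they can be chosen by hand.

\begin{example}
For $d=3$ and $k=2$, we have to resolve the inclusion of $D=\EE_2(2)/\Sigma_2=\RR P^1$ in $\EE_3(2)/\Sigma_2=\RR P^2$. The latter is obtained by attaching one triangle along $\sigma^2$, where $\sigma$ is the elementary braid. Let $M$ be the mapping cylinder of a map $\partial\Delta^2\to H$ representing $a_0$ (see Notation \ref{nota:higman}). By Lemmas \ref{lem:ua} and \ref{lem:amalgam}, the space $D\cup_{\partial\Delta^2}(M\times\Delta^2)$ is a resolution. With this choice,
\[
\Br_3(2)=\big\langle\,\sigma,\ a_i\ (i\in\ZZ/4)\ \big|\ \sigma^2=a_0,\ \ a_ia_{i+1}=a_{i+1}a_i^2\,\big\rangle.
\]
So a $\mb{Br}_3$-monoidal category is braided, and its double braiding is one of four natural automorphisms of $x\otimes y$ which satisfy Higman's relations. A symmetry would make the double braiding trivial, whereas here it is only placed inside an acyclic group.
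\end{example}

\begin{rem}
The restriction to grouplike algebras in Theorem \ref{thm:braids} cannot be removed for $d>2$, by any choice of action operad $\mb{\Lambda}$. An equivalence on all algebras which preserved underlying spaces would identify the free algebras on a point. One of these is the aspherical space $\coprod_nB\Lambda(n)$, while the other has $\RR P^{d-1}$ as a component up to homotopy. In chain complexes no restriction is needed: by \eqref{eq:main}, the chains on $\BB\mb{Br}_d$ form an $E_d$ operad over any commutative ring.
\end{rem}

\begin{rem}
The action operads $\mb{Br}_d$ depend on choices. Each group $\Br_d(n)$ is finitely presented, so $\mb{Br}_d$ has a presentation in the sense of \cite{gurski} with finitely many generators in each arity. We do not know whether, for $d>2$, it can be chosen to have finitely many generators and relations in total.
\end{rem}

\end{document}
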